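\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A SHORT PROOF OF THE UNIQUENESS OF THE CONSTANT MEAN CURVATURE FOLIATION IN ASYMPTOTICALLY FLAT 3-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of S.~Ma's theorem that the foliation by stable constant mean curvature spheres of an asymptotically flat 3-manifold with positive mass is unique under a logarithmic radius condition. The radius pinching estimate behind it is obtained from the stability inequality and the divergence theorem, without pointwise curvature estimates, blow-down analysis or harmonic coordinates. The metric need not be close to the Schwarzschild metric.
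\end{abstract}

\section{Introduction}

Let $(M,g,K)$ be an initial data set: a Riemannian 3-manifold with a symmetric two-tensor $K$, whose energy density $\rho$ and momentum density $J$ are given by
\begin{equation}\label{constraint}
16\pi\rho=R_g-|K|_g^2+(\tr_gK)^2,\qquad 8\pi J=\dv_gK-d(\tr_gK).
\end{equation}
We put $r=|x|$, and write $f=O_k(r^{-q})$ when $\partial^lf=O(r^{-q-l})$ for $0\le l\le k$.

\begin{definition}
The data set is \emph{asymptotically flat} (AF) at the rate $q\in(\frac12,1]$ if the complement of a compact set $\widetilde K$ has coordinates $x\in\mathbb R^3\setminus B_1(0)$ in which
\[
h_{ij}:=g_{ij}-\delta_{ij}=O_5(r^{-q}),\qquad K_{ij}=O_1(r^{-1-q}),\qquad \rho,\,J=O(r^{-2-2q}).
\]
It satisfies the \emph{Regge--Teitelboim condition} (AF-RT) if moreover
\[
h(x)-h(-x)=O_2(r^{-1-q}),\qquad K(x)+K(-x)=O_1(r^{-2-q}),
\]
and the odd parts of $\rho$ and $J$ are $O(r^{-3-2q})$.
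\end{definition}

By \eqref{constraint}, the scalar curvature $R_g=O(r^{-2-2q})$ is integrable. The mass (see \cite{B}) is the Euclidean flux
\begin{equation}\label{mass}
m=\frac1{16\pi}\lim_{t\to\infty}\int_{r=t}U\cdot\frac xr,\qquad U_i=h_{ij,j}-h_{jj,i}.
\end{equation}

We consider embedded spheres $\Sigma$ that separate $\widetilde K$ from infinity and have constant mean curvature (CMC) $H$ with respect to $g$ and the outward normal $\nu_g$. Such a sphere is \emph{stable} if
\begin{equation}\label{stable}
\int_\Sigma\big(|A_g|_g^2+Ric(\nu_g,\nu_g)\big)f^2\,d\mu_g\le\int_\Sigma|df|_g^2\,d\mu_g
\quad\text{whenever}\quad\int_\Sigma f\,d\mu_g=0,
\end{equation}
where $A_g$ is its second fundamental form. Its inner and outer radii are
\[
r_0=\min_\Sigma r,\qquad r_1=\max_\Sigma r .
\]
A foliation of the end means a continuous family of disjoint spheres, parametrized by an interval, which fills a neighborhood of infinity and along which $r_0\to\infty$.

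For asymptotically Schwarzschild metrics, the CMC foliation was constructed by Huisken and Yau \cite{HY}, and their uniqueness theorem was freed of its radius condition by Qing and Tian \cite{QT}. For AF-RT data, Huang \cite[Theorems 1 and 3]{H} proved the next two results.

\begin{theorem}[Existence]\label{exist}
If $(M,g,K)$ is AF-RT and $m>0$, then an exterior region of $M$ is foliated by strictly stable CMC spheres $\Sigma_R$ with $H(\Sigma_R)=2/R+O(R^{-1-q})$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{huang}
In the same setting, fix $a$ with $\frac{5-q}{2(2+q)}<a\le1$. There are constants $\sigma_1,C_1>0$ such that a stable CMC sphere $\Sigma$ equals $\Sigma_R$ provided that $H=H(\Sigma_R)$, $R\ge\sigma_1$, and $r_1\le C_1r_0^{1/a}$.
\end{theorem}

The main theorem of Ma \cite{M1} allows $r_1$ to be much larger. It concerns AF-RT data with $m>0$ and
\begin{equation}\label{mametric}
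g_{ij}=\delta_{ij}+h^1_{ij}(\theta)/r+O_5(r^{-2}),
\end{equation}
where $h^1\in C^5(S^2)$ is sufficiently close to $\delta$ in $W^{k,2}(S^2)$ for some $k>2$. It asserts that, outside a fixed compact set, a foliation by stable CMC spheres with
\begin{equation}\label{macond}
\lim_{r_0\to\infty}\frac{\log r_1}{r_0^{1/4}}=0
\end{equation}
is the foliation of Theorem \ref{exist}. A metric of the form \eqref{mametric} has $h=O_2(r^{-1})$, so Ma's theorem is contained in the result we prove here.

\begin{theorem}\label{main}
Let $(M,g,K)$ be AF-RT with $m>0$ and $h=O_2(r^{-1})$. There are $\varepsilon>0$ and a compact set $K'\supset\widetilde K$ with the following properties.
\begin{itemize}
\item[(a)] A stable CMC sphere that separates $K'$ from infinity and satisfies
\begin{equation}\label{cond}
\log r_1\le\varepsilon\,r_0^{1/3}
\end{equation}
is a leaf $\Sigma_R$.
\item[(b)] Consider a foliation by stable CMC spheres that separate $K'$ from infinity. If one leaf satisfies \eqref{cond}, in particular if \eqref{macond} holds, then all of its leaves belong to the foliation $\{\Sigma_R\}$.
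\end{itemize}
\end{theorem}

Ma's statement about single spheres follows as well.

\begin{corollary}\label{cor}
Under the same hypotheses, for all $C>0$ and $\beta\ge0$ there is a compact set $K(C,\beta)$ such that every stable CMC sphere separating it from infinity with $(\log r_1)^{1+\beta}\le Cr_0^{1/4}$ is a leaf $\Sigma_R$.
\end{corollary}

As in \cite{M1}, the task is to show that $r_1/r_0$ is bounded; Theorem \ref{huang} is applied only after that. The proof in \cite{M1} uses the Simons identity and Moser iteration, blow-downs at three scales, a harmonic map analysis of the neck, and asymptotically harmonic coordinates. We use none of these. Let $\nu$ be the Euclidean normal, and choose $\xi\in\mathbb R^3$ so that
\[
u=\nu-\tfrac H2x+\xi
\]
has mean zero. On a round sphere of radius $2/H$ in Euclidean space, $u=0$ and the center is $2\xi/H$. In general $du$ is small in $L^2$. Stability serves as a Poincar\'e inequality for $u$, and a Hardy inequality turns this into a bound with the weight $r^{-2}$. This is enough to carry out on $\Sigma$ itself the flux computation that is known for round spheres, and it shows that $m\xi$ is small.

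\begin{remark}
What is new here is the proof. Ma \cite{M2} later removed the radius condition when $h=O_4(r^{-1})$ and $R_g=O(r^{-3-\tau})$, keeping the pointwise estimates, the blow-downs and the neck analysis. Eichmair and Koerber \cite{EK} treat all rates $q>\frac12$, assuming either $R_g\ge0$ or a polynomial radius condition. Their proof rests on refined curvature estimates and, when $R_g\ge0$, on an estimate of Huisken and Ilmanen for the Hawking mass. Our argument needs no sign condition on $R_g$, but it does use \eqref{cond}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The integral $\int_\Sigma(H-H_e)\nu$, with $H_e$ the Euclidean mean curvature, is the one used in \cite{HY,QT,M1,M2}. On round spheres, it is expressed through the mass and center of mass integrands in \cite[Lemma 2.1]{H} and \cite{EK}, and Lemma \ref{flux} is modeled on those computations. Comparing $\nu$ with an affine function of $x$ is familiar from the study of nearly umbilical surfaces \cite{DM}, and it was recently used by Yu \cite{Y} for isoperimetric regions in higher dimensions. The step we have not found elsewhere is Lemma \ref{weighted}, together with its use in place of the neck analysis.
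\end{remark}

Section 2 contains the integral curvature estimates. In Section 3 we estimate $u$ and bound $Hr$ in terms of $\xi$. In Section 4 we show that $\xi$ is small and finish the proof.

\section{Curvature estimates}

Until the proof of Theorem \ref{main} we assume only that
\begin{equation}\label{standing}
h=O_2(r^{-1}),\qquad R_g\in L^1,\qquad m\ne0 .
\end{equation}
Constants $C$, the constants in $O(\cdot)$, and the meaning of ``large'' and ``small'' depend only on $g$ and the chart. Apart from $H$ and $Ric$, quantities without a subscript $g$ are Euclidean, and so are all integrals written without a measure. Thus $\Sigma$ has outward normal $\nu$, shape operator $A=d\nu$, mean curvature $H_e=\tr A$ and gradient $\nabla$. Note that $H_e^2\le2|A|^2$. We set
\[
L=1+\log(r_1/r_0).
\]

The first lemma holds for every closed embedded surface in $\mathbb R^3\setminus\{0\}$. Inequality \eqref{cube} is a variant of \cite[Lemma 5.2]{HY}, \eqref{hardy} is a logarithmic relative of the Hardy inequalities in \cite{Ca,CM}, and \eqref{density} is a form of Simon's lower density bound \cite{S}.

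\begin{lemma}\label{firstvar}
For every smooth function $f$ on $\Sigma$ and every $y\in\Sigma$,
\begin{gather}
\int_\Sigma r^{-3}\le r_0^{-1}\int_\Sigma|A|^2,\label{cube}\\
\int_\Sigma r^{-2}f^2\le L\int_\Sigma|A|^2f^2+4L^2\int_\Sigma|\nabla f|^2,\label{hardy}\\
\int_{\Sigma\cap B_{|y|/2}(y)}\big(|A|^2+r^{-2}\big)\ge\frac\pi{18}.\label{density}
\end{gather}
\end{lemma}

\begin{proof}
Put $s=x\cdot\nu/r$, so that $\dv_\Sigma(x/r^2)=2s^2/r^2$. The formula $\int_\Sigma\dv_\Sigma Y=\int_\Sigma H_e\,Y\cdot\nu$ with $Y=wx/r^2$ reads
\begin{equation}\label{fv}
\int_\Sigma\Big(\frac{2ws^2}{r^2}+\frac{\nabla w\cdot x}{r^2}\Big)=\int_\Sigma\frac{wH_es}{r}.
\end{equation}
Take $w=\phi(r)f^2$, where $0\le r\phi'\le\phi$. We have $\nabla\phi\cdot x=r\phi'(1-s^2)$ and $H_es/r\le s^2/r^2+\frac12|A|^2$. Since $\phi s^2+r\phi'(1-s^2)\ge r\phi'$, it follows that
\[
\int_\Sigma\frac{\phi'}{r}f^2\le\frac12\int_\Sigma\phi|A|^2f^2+2\int_\Sigma\phi\,\frac{|f|}r|\nabla f| .
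\]
The choice $\phi=2-r_0/r$, $f=1$ gives \eqref{cube}. The choice $\phi=1+\log(r/r_0)\le L$ gives \eqref{hardy}, because $2Lr^{-1}|f||\nabla f|\le\frac12r^{-2}f^2+2L^2|\nabla f|^2$.

For \eqref{density}, repeat \eqref{fv} with center $y$. Let $\ell=|x-y|$, $s=(x-y)\cdot\nu/\ell$, $t=|y|/2$ and $w=\min\{1,(2-2\ell/t)_+\}$. Removing a small disc about $y$ and letting it shrink produces a boundary term $2\pi$:
\[
2\pi=\int_\Sigma\Big[w\Big(\frac{H_es}\ell-\frac{2s^2}{\ell^2}\Big)-\frac{\nabla w\cdot(x-y)}{\ell^2}\Big]
\le\int_{\Sigma\cap B_t(y)}\Big(\frac{H_e^2}8+\frac4{t^2}\Big).
\]
On $B_t(y)$ we have $r\le3t$, so the last integrand is at most $36(|A|^2+r^{-2})$.
\end{proof}

Next we recall the standard comparison between the two metrics. We regard $h$ as a symmetric matrix and write $\top$ for the tangential projection. With an orthonormal tangent frame $e_1,e_2$, we set $\langle h,A\rangle=\sum_\alpha h(e_\alpha,Ae_\alpha)$.

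\begin{lemma}
If $r_0$ is large, then
\begin{gather}
|A_g-A|+|H-H_e|\le C\big(r^{-1}|A|+r^{-2}\big),\label{crude}\\
2(H_e-H)=U\cdot\nu+\dv_\Sigma(h\nu)^\top+\langle h,A\rangle+O\big(r^{-2}|A|+r^{-3}\big).\label{lin}
\end{gather}
\end{lemma}

\begin{proof}
Let $\omega=\nu_idx^i$ and let $\Gamma$ be the Christoffel symbols of $g$. As forms on $T\Sigma$,
\[
|\omega|_gA_g=A-\omega(\Gamma),\qquad |\omega|_g^{-1}=1+\tfrac12h(\nu,\nu)+O(r^{-2}).
\]
The inverse of the induced metric is $\delta_{\alpha\beta}-h_{\alpha\beta}+O(r^{-2})$, and $\Gamma=O(r^{-2})$. This proves \eqref{crude}. Now put
\[
P_1=\sum_\alpha(\partial_{e_\alpha}h)(e_\alpha,\nu),\qquad P_2=\sum_\alpha(\partial_\nu h)(e_\alpha,e_\alpha).
\]
Then $\sum_\alpha\omega(\Gamma(e_\alpha,e_\alpha))=P_1-\frac12P_2+O(r^{-3})$, and taking the trace gives
\[
H=H_e+\tfrac12H_eh(\nu,\nu)-\langle h,A\rangle-P_1+\tfrac12P_2+O\big(r^{-2}|A|+r^{-3}\big).
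\]
This is \eqref{lin}, because
\[
U\cdot\nu=P_1-P_2,\qquad \dv_\Sigma(h\nu)^\top=P_1+\langle h,A\rangle-H_eh(\nu,\nu).\qedhere
\]
\end{proof}

For the rest of the paper, $\Sigma$ is a stable CMC sphere separating $\widetilde K$ from infinity, with $r_0$ large. By \eqref{crude} and $2r^{-2}|A|\le r^{-1}|A|^2+r^{-3}$, we have $|A_g|_g^2\ge(1-C/r)|A|^2-Cr^{-3}$. Also $Ric=O(r^{-3})$ and $d\mu_g=(1+O(r^{-1}))d\mu$. Hence \eqref{stable} implies
\begin{equation}\label{stab}
\Big(1-\frac C{r_0}\Big)\int_\Sigma|A|^2f^2\le\int_\Sigma|df|_g^2\,d\mu_g+C\int_\Sigma r^{-3}f^2
\quad\text{if}\quad\int_\Sigma f\,d\mu_g=0 .
\end{equation}
The following estimate goes back to Christodoulou and Yau \cite{CY}; compare \cite[Proposition 5.3]{HY}.

\begin{lemma}\label{ltwo}
Let $B=A-\frac H2\,\mathrm{Id}$. Then
\[
\int_\Sigma|A|^2\le C,\qquad\int_\Sigma r^{-3}\le\frac C{r_0},\qquad\int_\Sigma|B|^2\le\frac C{r_0}.
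\]
\end{lemma}

\begin{proof}
By uniformization and Hersch's lemma \cite{He}, there is a conformal diffeomorphism $\psi:(\Sigma,g)\to S^2\subset\mathbb R^3$ with $\int_\Sigma\psi\,d\mu_g=0$. It has $\int_\Sigma|d\psi|_g^2\,d\mu_g=8\pi$. Sum \eqref{stab} over the components of $\psi$ and absorb the last term by \eqref{cube}. The result is
\[
\int_\Sigma|A|^2\le8\pi+\frac C{r_0},
\]
which together with \eqref{cube} gives the first two claims.

Let $A^\circ$ be the trace-free part of $A$. Since $|A|^2=2|A^\circ|^2+2\det A$ and $\int_\Sigma\det A=4\pi$ by Gauss--Bonnet, we get $\int_\Sigma|A^\circ|^2\le C/r_0$. Finally, $|B|^2=|A^\circ|^2+\frac12(H_e-H)^2$, and \eqref{crude} gives
\[
\int_\Sigma(H_e-H)^2\le C\int_\Sigma\big(r^{-2}|A|^2+r^{-4}\big)\le Cr_0^{-2}.\qedhere
\]
\end{proof}

\section{Position estimates}

From here on we assume that
\[
\eta:=\big(L^3/r_0\big)^{1/2}
\]
is small. Since $L\ge1$, this forces $r_0\ge\eta^{-2}$ to be large. Define $\xi\in\mathbb R^3$ and $u:\Sigma\to\mathbb R^3$ by
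\begin{equation}\label{defu}
u=\nu-\tfrac H2x+\xi,\qquad\int_\Sigma u\,d\mu_g=0 .
\end{equation}
Because $H$ is constant, $du=B$.

\begin{lemma}\label{weighted}
We have
\begin{gather}
\int_\Sigma\big(|A|^2+r^{-2}\big)|u|^2\le\frac{CL^2}{r_0}\le C\eta^2,\label{utwo}\\
\int_\Sigma\big(r^{-2}|u|+r^{-1}|B|\big)\le C\eta .\label{uone}
\end{gather}
\end{lemma}

\begin{proof}
Let $I_1=\int_\Sigma|A|^2|u|^2$ and $I_2=\int_\Sigma r^{-2}|u|^2$. Apply \eqref{stab} and \eqref{hardy} to the components of $u$. Since $\int_\Sigma|du|^2\le C/r_0$ by Lemma \ref{ltwo}, we obtain
\[
I_1\le\frac C{r_0}(1+I_2),\qquad
I_2\le LI_1+\frac{CL^2}{r_0}\le\frac{CL}{r_0}I_2+\frac{CL^2}{r_0}.
\]
As $L/r_0\le\eta^2$ is small, this gives $I_2\le CL^2/r_0$ and then $I_1\le C/r_0$, which proves \eqref{utwo}.

Taking $f=1$ in \eqref{hardy} shows that $\int_\Sigma r^{-2}\le CL$. By the Cauchy--Schwarz inequality, the left side of \eqref{uone} is therefore at most $CL^{1/2}\big(I_2^{1/2}+\|B\|_{L^2}\big)\le C\eta$.
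\end{proof}

\begin{lemma}\label{position}
We have $H>0$, and at every point of $\Sigma$,
\begin{equation}\label{pos}
1-\tfrac43|\xi|\le Hr\le5+4|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
At a point where $r=r_1$, both principal curvatures are at least $1/r_1$, so $H_e\ge2/r_1$ and $|A|\le H_e$. There \eqref{crude} gives $H\ge(1-C/r_1)H_e-Cr_1^{-2}>0$.

Let $y\in\Sigma$. By \eqref{density} and \eqref{utwo}, some point $z\in\Sigma\cap B_{|y|/2}(y)$ has $|u(z)|\le C\eta\le\frac14$. Since $\frac H2z=\nu(z)+\xi-u(z)$, it follows that
\[
\tfrac32-2|\xi|\le H|z|\le\tfrac52+2|\xi| .
\]
Now use $\frac23|z|\le|y|\le2|z|$.
\end{proof}

\section{Proof of the Theorem}

In view of Lemma \ref{position}, it remains to show that $\xi$ is small. For a unit vector $b\in\mathbb R^3$, let
\[
V=(b\cdot x)\,U+(\tr h)\,b-hb
\]
be the vector field that occurs in the definition of the center of mass.

\begin{lemma}\label{flux}
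We have
\begin{equation}\label{fluxeq}
(b\cdot\xi)\int_\Sigma U\cdot\nu=\frac H2\int_\Sigma V\cdot\nu+O(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=b\cdot\nu$, so that $\nabla f=Ab^\top$. On any closed surface $\int_\Sigma f=\int_\Sigma H_ef=0$, and hence $\int_\Sigma(H_e-H)f=0$. Multiply \eqref{lin} by $f$ and integrate by parts. By Lemma \ref{ltwo} and the Cauchy--Schwarz inequality, $\int_\Sigma(r^{-2}|A|+r^{-3})\le C/r_0\le C\eta$. Therefore
\[
\int_\Sigma\Big(f\,U\cdot\nu+f\langle h,A\rangle-h(\nu,Ab^\top)\Big)=O(\eta).
\]
In the first term, substitute $f=\frac H2\,b\cdot x-b\cdot\xi+b\cdot u$ from \eqref{defu}:
\[
f\,U\cdot\nu=\tfrac H2(b\cdot x)\,U\cdot\nu-(b\cdot\xi)\,U\cdot\nu+O(r^{-2}|u|).
\]
In the other two terms, substitute $A=\frac H2\mathrm{Id}+B$ and $b^\top=b-f\nu$. The terms containing $h(\nu,\nu)$ cancel, and we are left with
\[
f\langle h,A\rangle-h(\nu,Ab^\top)=\tfrac H2\big((\tr h)\,b-hb\big)\cdot\nu+O(r^{-1}|B|).
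\]
Add these two formulas and bound the errors by \eqref{uone}.
\end{proof}

\begin{proposition}\label{pinch}
Assume \eqref{standing}. There is $\varepsilon>0$ such that every stable CMC sphere separating $\widetilde K$ from infinity with $L\le\varepsilon r_0^{1/3}$ satisfies $\frac23\le Hr\le6$ everywhere. In particular, $r_1\le9r_0$.
\end{proposition}

\begin{proof}
Here $\eta\le\varepsilon^{3/2}$ and $r_1\ge r_0\ge\varepsilon^{-3}$. We write $o(1)$ for quantities that tend to $0$ as $\varepsilon\to0$, uniformly in $\Sigma$ and $b$.

The linearization of the scalar curvature gives $\dv U=R_g+O(r^{-4})$, so $\dv U$ is integrable. Since $\dv\big((\tr h)b-hb\big)=-b\cdot U$, we also have
\[
\dv V=(b\cdot x)\dv U .
\]
The region bounded by $\Sigma$ contains $B_{r_0}(0)$ and lies in $B_{r_1}(0)$. Apply the divergence theorem to $U$ outside $\Sigma$, using \eqref{mass}, and to $V$ between $\{r=2\}$ and $\Sigma$. By dominated convergence,
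\begin{gather*}
\Big|\int_\Sigma U\cdot\nu-16\pi m\Big|\le\int_{r\ge r_0}|\dv U|\,dx=o(1),\\
\frac1{r_1}\Big|\int_\Sigma V\cdot\nu\Big|\le\frac C{r_1}+\int_{r\ge2}\min\Big\{\frac r{r_1},1\Big\}\,|\dv U|\,dx=o(1).
\end{gather*}
Choose $b$ with $b\cdot\xi=|\xi|$ in \eqref{fluxeq}. Since $0<Hr_1\le5+4|\xi|$ by Lemma \ref{position}, we find
\[
\big(16\pi|m|-o(1)\big)|\xi|\le o(1)\,(5+4|\xi|)+O(\eta).
\]
As $m\neq0$, this gives $|\xi|\le\frac14$ when $\varepsilon$ is small. The claim now follows from \eqref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses imply \eqref{standing}. Take $\varepsilon$ from Proposition \ref{pinch}. Fix an exponent $a<1$ that is allowed in Theorem \ref{huang}, with its constants $\sigma_1$ and $C_1$. The mean curvature of the leaves of Theorem \ref{exist} varies continuously and is asymptotic to $2/R$. So we can choose $\sigma\ge e$ so large that
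\begin{itemize}
\item every number in $(0,6/\sigma]$ equals $H(\Sigma_R)$ for some $R\ge\sigma_1$;
\item $9t\le C_1t^{1/a}$ and $\log(9t)<\varepsilon t^{1/3}$ for all $t\ge\sigma$.
\end{itemize}
Let $K'=\widetilde K\cup\{r\le\sigma\}$.

(a) Since $r_0\ge\sigma\ge e$, we have $L\le\log r_1\le\varepsilon r_0^{1/3}$. Proposition \ref{pinch} gives $0<H\le6/\sigma$ and $r_1\le9r_0\le C_1r_0^{1/a}$. By Theorem \ref{huang}, $\Sigma=\Sigma_R$ for some $R$.

(b) The radii $r_0$ and $r_1$ depend continuously on the leaf, so the leaves satisfying \eqref{cond} form a closed subset of the parameter interval. This subset is nonempty by assumption. It is also open: a leaf satisfying \eqref{cond} has $r_1\le9r_0$, and so it satisfies \eqref{cond} strictly by the choice of $\sigma$. Hence every leaf satisfies \eqref{cond}, and (a) applies to each of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
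Choose $K(C,\beta)\supset K'$ so large that every sphere separating it from infinity has $Cr_0^{1/4}\le\varepsilon r_0^{1/3}$. Since $\log r_1\ge1$, the hypothesis gives $\log r_1\le(\log r_1)^{1+\beta}\le\varepsilon r_0^{1/3}$. Now apply Theorem \ref{main}(a).
\end{proof}

\end{document}
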